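\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\KL}{KL}
\allowdisplaybreaks

\begin{document}

\title{A Single-Exponential, Query-Optimal Approximation Scheme for Metric Min-Sum Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Metric $k$-minsum clustering asks for a partition of $n$ points into $k$ clusters with the least total intra-cluster distance. Karthik, Lee, Rabani, Schwiegelshohn, and Zhou recently gave a $(1+\eps)$-approximation in time $n^{1+o(1)}\cdot 2^{2^{O(k\log(k/\eps))}}$. We reduce the running time to
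$$O(nk/\eps^2)+(k/\eps)^{O(\eps^{-2}k\log k)}.$$
The dependence on the parameters is now single-exponential, and the exponential term no longer multiplies $n$. The algorithm needs only a relaxed triangle inequality, so it also improves the best known scheme for $\ell_2^2$ minsum clustering.

Two lower bounds show that little room is left. The first term is optimal, as $\Omega(nk/\eps^2)$ distance queries are necessary. For fixed small $\eps$, the exponent of the second term is optimal up to a factor of $O(\log k)$, as Gap-ETH rules out time $k^{o(k)}\cdot 2^{o(n)}$.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and motivation.}
Let $A$ be a set of $n$ points and let $d$ be a metric on $A$, where distinct points may be at distance $0$. In $k$-minsum clustering we look for a partition $\cC=\{C_1,\dots,C_k\}$ of $A$ that minimizes
$$\cost(\cC)=\sum_{i=1}^k\sum_{x,y\in C_i}d(x,y).$$
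The inner sum is over ordered pairs, and the minimum is denoted by $\OPT$. Since the input consists of $\Theta(n^2)$ distances, running time $o(n^2)$ is sublinear.

Karthik, Lee, Rabani, Schwiegelshohn, and Zhou~\cite{KLRSZ26} showed that the problem has a fixed parameter approximation scheme. Its running time is $n^{1+o(1)}\cdot 2^{2^{O(k\log(k/\eps))}}$, which for fixed $\eps$ is sublinear when $k=o(\log\log n/\log\log\log n)$. Their conditional lower bound is only singly exponential in $k$. This leaves open whether the second exponential is needed, and how many distances an algorithm has to read.

\paragraph{Our results.}
We answer both questions. For $\rho\ge1$, call a symmetric function $d:A\times A\to\RR_{\ge0}$ with zero diagonal a {\em $\rho$-metric} if
\begin{equation}\label{eq:tri}
d(x,y)\le\rho\cdot(d(x,z)+d(z,y))\qquad\text{for all }x,y,z\in A.
\end{equation}
Metrics are the case $\rho=1$. We charge unit time for an arithmetic operation, a comparison, a uniform random draw, or a distance query.

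\begin{theorem}\label{thm:main}
Fix $\rho\ge1$. There is a randomized algorithm that, given an $n$-point $\rho$-metric, $k\ge2$, and $\eps\in(0,1)$, outputs with probability at least $0.9$ a clustering of cost at most $(1+\eps)\OPT$. It runs in time
$$O(nk/\eps^2)+(k/\eps)^{O(\eps^{-2}k\log k)}$$
and queries $O(nk/\eps^2)+(k/\eps)^{O(1)}$ distances.
\end{theorem}

For fixed $\eps$ the running time is $O(nk)+2^{O(k\log^2k)}$. This is $O(nk)$ for all $k=o(\log n/(\log\log n)^2)$, a range that is exponentially larger than the one in~\cite{KLRSZ26}. Theorem~\ref{thm:main} also improves on the $n^{1+o(1)}\cdot2^{(1/\eps)^{O(1)}}$ time scheme of Indyk~\cite{Ind99} for $k=2$.

The term $nk/\eps^2$ cannot be reduced, however much computation is allowed.

\begin{theorem}\label{thm:query}
There is an absolute constant $C$ such that the following holds for all $k\ge2$, all $\eps\le1/C$, and all multiples $n$ of $2k$ with $n\ge Ck^3/\eps^2$. A randomized algorithm that, on every $n$-point metric, outputs a $(1+\eps)$-approximate $k$-minsum clustering with probability at least $2/3$ makes $\Omega(nk/\eps^2)$ distance queries in the worst case.
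\end{theorem}

So the query complexity is $\Theta(nk/\eps^2)$ once $n$ exceeds a fixed polynomial in $k/\eps$. As for the second term, we show that a running time of $2^{O(k)}\cdot n^{O(1)}$ is unlikely even for fixed $\eps$.

\begin{theorem}\label{thm:eth}
Assuming Gap-ETH (Hypothesis~\ref{hyp:eth}), there are constants $\eps_0,c>0$ such that no algorithm computes a $(1+\eps_0)$-approximate metric $k$-minsum clustering, with probability at least $2/3$, in time $O(k^{ck}\cdot2^{cn})$. This holds even if all distances between distinct points are $1$ or $2$.
\end{theorem}

Theorem~\ref{thm:eth} strengthens the Gap-ETH bound of~\cite{KLRSZ26}, which excludes time $2^{o(k/\eps)}\cdot2^{o(n)}$. For fixed small $\eps$, the optimal exponent thus lies between $k\log k$ and $k\log^2k$. We do not close this gap, and we do not claim that the dependence of the exponent on $\eps$ is optimal.

\paragraph{Technical contribution for the PTAS.}
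The schemes of~\cite{FKKR03,KLRSZ26} collect nearby clusters into unions and split each union with a MAX $h$-CUT algorithm. In~\cite{KLRSZ26}, cluster sizes within a union can differ by a factor of $(k/\eps)^{\Theta(k)}$, so the cut is computed to exponentially small error. In addition, outliers are placed by guessing a count for each of exponentially many types of points. Each of these steps takes doubly exponential time. We use neither.

Our starting point is a greedy procedure. Suppose that, for an optimal clustering, we know upper bounds $g_i(x)\ge\sum_{y\in C_i}d(x,y)$ for all $x$ and $i$. Make $T$ passes over the points. In pass $t$, add a new copy of $x$ to the cluster $i$ that minimizes
$$(\text{total distance from $x$ to the copies now in cluster $i$})+(T-t+1)\cdot g_i(x).$$
Compare each choice with the optimal cluster of $x$, and add up the resulting inequalities. The terms that mix the greedy solution with the optimal one appear on both sides and cancel. What remains says that the copies, with weight $1/T$ each, form a fractional clustering of cost at most $(1+1/T)\sum_i\sum_{x\in C_i}g_i(x)$. The error is multiplicative, so differences in scale between clusters play no role.

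It remains to guess the functions $g_i$. Each is approximated by a weighted sample of $O(\eps^{-2}\log k)$ points. So small a sample underestimates the distance from some points $x$, and we compensate by giving their inequalities larger weights in the sum. To find the samples, we pad the distances slightly and split $A$ into $(k\log n)^{O(1)}$ cells, so that the padded distance between any two cells varies by a factor of only $(k\log n/\eps)^{O(1)}$. Uniform sampling from the cells then reaches every cluster of some near-optimal clustering, however small.

Two further steps give the additive running time. First, for each guess we run the greedy procedure only on samples from the cells, with a small deliberate overcount. The cost of this simulation is then an upper bound on the true cost, even for a wrong guess, so we can choose among the guesses without looking at the remaining points. Second, a greedy choice is a best-arm problem with $k$ arms, which takes $O(k/\eps^2)$ queries per point.

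\paragraph{Technical contribution for the lower bounds.}
For Theorem~\ref{thm:query}, half of the points have hidden labels that slightly bias their distances to the other half. An inequality for the quadratic objective shows that every near-optimal clustering reveals most of the labels. We then apply the bandit lower bound argument of Auer et al.~\cite{ACFS02}. For Theorem~\ref{thm:eth}, a cheap clustering must match $k$ blocks of $\Theta(\log k)$ Boolean variables with $k$ bit strings, so it encodes $\Theta(k\log k)$ bits, which a few extra points check against the clauses. The idea of grouping, coloring the groups, and guessing how often each value occurs is taken from the lower bound of Cygan et al.~\cite{CFG17} for subgraph isomorphism.

\paragraph{Further motivation.}
The $p$-th power of a metric, for $p\ge1$, is a $2^{p-1}$-metric. Theorem~\ref{thm:main} therefore covers squared Euclidean distances in $\RR^m$ as well, at the price of a factor $m$ for evaluating distances. This case was previously handled by a separate algorithm based on cluster means, with running time $n^{1+o(1)}m\cdot2^{O(k^2\eps^{-12}\log^2(k/\eps))}$~\cite{KLRSZ25}. Our exponent is $O(k\eps^{-2}\log k\log(k/\eps))$.

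\paragraph{Related work.}
For fixed $k$, Guttmann-Beck and Hassin~\cite{GH98} gave a $2$-approximation, and Fernandez de la Vega et al.~\cite{FKKR03} gave an approximation scheme with running time $n^{3k}\cdot2^{O(\eps^{-k^2})}$. Czumaj and Sohler~\cite{CS07} obtained a $(4+\eps)$-approximation in time $(k/\eps)^{O(k)}\cdot n^{1+o(1)}$. For arbitrary $k$ there is an $O(\log n)$-approximation~\cite{BFSS19}, and the problem is APX-hard~\cite{GI03}. Dallal and Krauthgamer~\cite{DK26} recently constructed $(1+\eps)$-coresets whose size is exponential in the doubling dimension.

Several of our tools are known. Guessing a sample of the optimal solution goes back to work on dense graphs~\cite{AKK99,GGR98}. Our greedy procedure is modeled on the hybrid arguments of Goldreich, Goldwasser, and Ron~\cite{GGR98} and of Mathieu and Schudy~\cite{MS08}, whose guarantees are additive. The cells combine the successive sampling of Mettu and Plaxton~\cite{MP04} with the rings of Chen~\cite{Che09}. To pay for the padding we charge each pair to its endpoint in the denser region, and a similar orientation of pairs is used in~\cite{DK26}. The random point mass in Lemma~\ref{lem:sketch} is standard sensitivity sampling~\cite{LS10}, which~\cite{KLRSZ26} use for cost estimation. Section~\ref{sec:select} adapts median elimination~\cite{EMM06}.

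Bandit methods were applied to clustering with a noisy oracle in~\cite{XH22}. Query lower bounds of the same form as Theorem~\ref{thm:query} are known for recovering a clustering in that model~\cite{MS17} and for additive approximation of correlation clustering~\cite{GHP26}.

\section{The Approximation Scheme}

\subsection{Preliminaries}

Hidden constants in this section may depend on $\rho$. We allow empty clusters, since splitting a cluster never increases the cost. Put
$$\kappa=10\rho^3,\qquad\Phi=\frac{k\ln n}{\eps},\qquad K=\frac{k\ln k}{\eps^2}.$$
We assume that $k<n$ and $\eps\le1/(10\kappa)$, and we prove an approximation ratio of $1+O(\eps)$. Rescaling $\eps$ then gives Theorem~\ref{thm:main}.

We will replace $d$ by a symmetric function $D:A\times A\to\RR_{\ge0}$ that satisfies~\eqref{eq:tri} but may have a nonzero diagonal. A {\em measure} is a vector $\mu\in\RR_{\ge0}^A$, and $|\mu|$ is the sum of its entries. We identify a point $x$ with the unit vector $e_x$, and a set with its indicator vector. A {\em point mass} is a multiple of some $e_x$. Define
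$$D(\mu,\nu)=\sum_{x,y\in A}\mu(x)\nu(y)D(x,y),\qquad\cost_D(\cC)=\sum_{i=1}^kD(C_i,C_i).$$
Write $\mu\preceq\nu$ if $D(x,\mu)\le D(x,\nu)$ for every $x\in A$. This relation is preserved by sums and by nonnegative scaling, and
\begin{equation}\label{eq:mono}
\mu\preceq\nu\quad\Longrightarrow\quad D(\mu,\mu)\le D(\mu,\nu)\le D(\nu,\nu).
\end{equation}

\begin{lemma}\label{lem:sketch}
For every nonzero measure $\mu$ there are
\begin{enumerate}
\item a sum $\omega$ of at most two point masses with $\kappa^{-1}\mu\preceq\omega\preceq\kappa\mu$, and
\item a random point mass $\xi$ with $\E\xi=\mu$ that always satisfies $\xi\preceq\kappa\mu$.
\end{enumerate}
These point masses lie in the support of $\mu$, and their weights lie between the least positive entry of $\mu$ and $2|\mu|$. In time polynomial in the size of the support, we can compute $\omega$ and a data structure that samples $\xi$ in constant time.
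\end{lemma}

\begin{proof}
Scale so that $|\mu|=1$. Let $a$ minimize $D(a,\mu)$ over the support, and put $\Delta=D(a,\mu)$ and $f(x)=D(x,a)+\Delta$. Averaging~\eqref{eq:tri} gives, for every $x$,
$$\Delta\le D(\mu,\mu)\le2\rho D(x,\mu),\qquad D(x,a)\le\rho(D(x,\mu)+\Delta),\qquad D(x,\mu)\le\rho f(x).$$
Hence $\rho^{-1}D(x,\mu)\le f(x)\le5\rho^2D(x,\mu)$. It therefore suffices to arrange that
$$f(x)/(2\rho)\le D(x,\omega)\le2\rho f(x)\qquad\text{and}\qquad D(x,\xi)\le2\rho f(x).$$
If $\Delta=0$, take $\omega=e_a$, and take $\xi=e_y$ with $y$ drawn from $\mu$.

Suppose that $\Delta>0$. Let $b$ maximize $D(a,b)$ over the support, let $t=\Delta/D(a,b)\in[\mu(b),1]$, and put $\omega=e_a+te_b$. Then
$$D(x,\omega)\le D(x,a)+t\rho(D(x,a)+D(a,b))\le2\rho f(x).$$
Also $D(x,\omega)\ge D(x,a)$ and $D(x,\omega)\ge t(D(x,a)+D(x,b))\ge\Delta/\rho$, so $D(x,\omega)\ge f(x)/(2\rho)$.

Draw $y$ with probability $\pi(y)=\mu(y)f(y)/(2\Delta)$, and put $\xi=(\mu(y)/\pi(y))\,e_y$. Then $\E\xi=\mu$, the weight lies in $[\mu(y),2]$, and
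$$D(x,\xi)\le\frac{2\Delta\rho\,(D(x,a)+D(a,y))}{D(a,y)+\Delta}\le2\rho f(x).$$
The alias method~\cite{Wal77} samples from an explicit finite distribution in constant time after polynomial preprocessing.
\end{proof}

For $\mu=0$ we put $\omega=\xi=0$. We will often use Hoeffding's inequality: the average of $N$ independent variables with values in $[0,R]$ exceeds its mean by $h$ with probability at most $\exp(-2Nh^2/R^2)$, and the same bound holds for the lower tail.

\subsection{Overview}

The algorithm has four stages. Only the first and the last look at all the points.

\paragraph{Stage 1: flattening the distances.}
This stage computes $D$, a partition $\cQ$ of $A$ into {\em cells}, and a number $\Gamma\ge1$ such that
\begin{equation}\label{eq:flat}
D(x,y)\le\Gamma\cdot D(x,y')\qquad\text{for all $x\in A$ and all $y,y'$ in a common cell.}
\end{equation}

\begin{definition}
Put $\lambda=\eps/(k^2\Gamma)$. A clustering $\cC$ is {\em clean} if, for every $i$ and every cell $Q$, the set $C_i\cap Q$ is empty or has at least $\lambda|Q|$ points.
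\end{definition}

\begin{theorem}\label{thm:flat}
In time $O(nk)+\Phi^{O(1)}$ we can compute $\cQ$, $\Gamma$, and a symmetric function $D\ge d$ that satisfy~\eqref{eq:tri} and~\eqref{eq:flat}, with $|\cQ|,\Gamma\le\Phi^{O(1)}$. The value $D(x,y)$ is obtained from $d(x,y)$ in constant time. With probability at least $0.99$, some clean clustering $\cC$ has $\cost_D(\cC)\le(1+\eps)^3\OPT$.
\end{theorem}

\paragraph{Stage 2: listing the guides.}
A {\em guide} is a tuple $\nu=(\nu_1,\dots,\nu_k)$ of measures. We use $D(x,\nu_i)$ as a prediction of $D(x,C_i)$. The weights $\theta$ in the next definition allow the prediction to be too low at some points.

\begin{definition}\label{def:good}
A guide $\nu$ is {\em good} for $\cC$ if there is a function $\theta:A\to[1,\infty)$ such that the measures $z_i=\sum_{x\in C_i}\theta(x)e_x$ satisfy
\begin{align}
(1+2\eps)\,D(x,z_i)&\le\theta(x)\,D(x,\nu_i)\qquad\text{for all $x\in A$ and all $i$},\label{eq:g1}\\
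\sum_{i=1}^kD(z_i,\nu_i)&\le(1+\kappa\eps)^5\cost_D(\cC).\label{eq:g2}
\end{align}
\end{definition}

\begin{theorem}\label{thm:guides}
In time $\Phi^{O(K)}$, and with no distance queries, we can sample a set $P$ of $\Phi^{O(1)}$ points and list $\Phi^{O(K)}$ guides supported on $P$, such that the following holds. For every fixed clean clustering $\cC$, with probability at least $0.99$ some listed guide is good for $\cC$.
\end{theorem}

\paragraph{Stage 3: simulating the greedy procedure.}
A {\em rule} is a randomized procedure that maps any point of $A$ to a label in $\{1,\dots,k\}$ in time $O(k/\eps^2)$. The {\em cost of a rule} is the expected cost, under $d$, of the clustering obtained by applying it independently to all the points. A single greedy choice is made by the following rule, which we call a {\em selector}.

\begin{theorem}\label{thm:select}
Given a nonempty set $I\subseteq\{1,\dots,k\}$ and measures $(h_i)_{i\in I}$, we can construct a rule $f$ with values in $I$ such that
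$$\E D(x,h_{f(x)})\le(1+\eps)\min_{i\in I}D(x,h_i)\qquad\text{for every }x\in A.$$
The construction is deterministic, takes time polynomial in $k$ and the sizes of the supports, and queries only distances within the supports. On input $x$, the rule queries only distances from $x$ to the supports.
\end{theorem}

Stage 3 combines selectors into one rule for each guide, and bounds the cost of that rule.

\begin{theorem}\label{thm:greedy}
In time $\Phi^{O(K)}$, and with $\Phi^{O(1)}$ distance queries in total, we can compute for every listed guide $\nu$ a rule $f_\nu$ and a number $V(\nu)\ge0$ such that:
\begin{enumerate}
\item With probability at least $1-\eps$, for every listed $\nu$ the cost of $f_\nu$ is at most $V(\nu)$.
\item If $\nu$ is good for $\cC$, then $\E V(\nu)\le(1+O(\eps))\cost_D(\cC)$.
\end{enumerate}
\end{theorem}

\paragraph{Stage 4: assignment of the points.}
We choose a guide $\nu$ that minimizes $V(\nu)$, and apply $f_\nu$ independently to every point of $A$.

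\medskip
The four theorems above are proved in Sections~\ref{sec:flat}--\ref{sec:select}. We first deduce the main result from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $0.98$, after Stage 2 the list contains a guide $\nu^*$ that is good for a clustering $\cC$ with $\cost_D(\cC)\le(1+\eps)^3\OPT$. Fix such an outcome of the first two stages. Let $\mathcal E$ be the event in the first assertion of Theorem~\ref{thm:greedy}, and let $Z$ be the cost of the output. On $\mathcal E$, the chosen rule has cost at most $V(\nu^*)$. Hence
$$\E[(Z-\OPT)\mathbf 1_{\mathcal E}]\le\E V(\nu^*)-(1-\eps)\OPT\le c\,\eps\OPT$$
for a constant $c$. Since $Z\ge\OPT$, Markov's inequality gives $Z\le(1+20c\eps)\OPT$, except with probability at most $0.05+\eps$. The total failure probability is below $0.1$.

The four stages take time $O(nk/\eps^2)+\Phi^{O(K)}$ and make $O(nk/\eps^2)+\Phi^{O(1)}$ queries. For $m\ge1$ we have $\ln n\le2m\cdot n^{1/(2m)}$, and therefore
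$$\Phi^m\le(2mk/\eps)^m\sqrt n\le n+(2mk/\eps)^{2m}.$$
Taking $m=O(K)$ gives the time bound, and taking $m=O(1)$ gives the query bound.
\end{proof}

\subsection{Flattening the Distances}\label{sec:flat}

\paragraph{The algorithm.}
Put $U_0=A$. For $j=0,1,\dots$, as long as $U_j$ is nonempty, draw $16k(j+7)$ points independently and uniformly from $U_j$. Let $B_j$ be the set of all points drawn in rounds $0,\dots,j$. Let $R_j$ consist of the $\lceil|U_j|/2\rceil$ points of $U_j$ that are nearest to $B_j$, and put $U_{j+1}=U_j\setminus R_j$. Then $|U_j|=\lfloor n/2^j\rfloor$, and there are $L=\lfloor\log_2n\rfloor+1$ rounds.

For $x\in R_j$, let $b(x)$ be a point of $B_j$ nearest to $x$, and let $a(x)=d(x,b(x))$. Put
$$\Lambda=\max_j\max_{x\in R_j}|U_j|^2\,a(x).$$
Let $r(x)=2^\ell\Lambda/n^2$, where $\ell\ge0$ is the least integer for which $r(x)\ge a(x)$. For $x\in R_j$ we have $\ell\le2j+2$, because $|U_j|\ge n/2^{j+1}$. Two points are in the same cell if they have the same values of $b$ and $r$. Finally, define
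$$\gamma=\frac{\eps}{800\rho kL},\qquad D(x,y)=d(x,y)+\gamma\,(r(x)+r(y)),\qquad\Gamma=\frac{3\rho^2}{\gamma}.$$
In the analysis, $\mathcal O=\{O_1,\dots,O_k\}$ is a fixed optimal clustering.

\begin{lemma}\label{lem:Lambda}
With probability at least $0.99$ we have $\Lambda\le128k\OPT$.
\end{lemma}

\begin{proof}
Condition on $U_j$, and put $m=|U_j|$ and $O_i'=O_i\cap U_j$. Call $x\in O_i'$ {\em typical} if $|O_i'|\ge m/(8k)$ and $\sum_{y\in O_i'}d(x,y)\le8\OPT/m$. Each condition fails for at most $m/8$ points.

If $x\in O_i'$ is typical, then at least half of $O_i'$, and so at least $m/(16k)$ points, lie within distance $128k\OPT/m^2$ of $x$. Round $j$ misses all of them with probability at most $e^{-j-7}$. By Markov's inequality, the probability that this happens for more than $m/4$ typical points is at most $4e^{-j-7}$. Otherwise at least $m/2$ points of $U_j$ are within distance $128k\OPT/m^2$ of $B_j$, and hence so is all of $R_j$. To finish, note that $\sum_{j\ge0}4e^{-j-7}<0.01$.
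\end{proof}

\begin{lemma}\label{lem:pad}
If $\Lambda\le128k\OPT$, then $\cost_D(\mathcal O)\le(1+\eps)\OPT$.
\end{lemma}

\begin{proof}
Consider points $x,y$, possibly equal, and let $j$ be the last round in which both belong to $U_j$. Say $y\in R_j$. The point $b(y)$ is available when $b(x)$ is chosen, so $a(x)\le d(x,b(y))\le\rho(d(x,y)+a(y))$. Thus
$$a(x)+a(y)\le\rho\,d(x,y)+2\rho\Lambda/|U_j|^2.$$
Each $j$ arises from at most $|U_j|^2$ ordered pairs, and $r(x)\le2a(x)+\Lambda/n^2$ for all $x$. Therefore
$$\sum_i\sum_{x,y\in O_i}(r(x)+r(y))\le2\rho\OPT+4\rho L\Lambda+2\Lambda\le800\rho kL\OPT.$$
Multiplying by $\gamma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We maintain the nearest drawn point for each point of $U_j$, and find $R_j$ by linear time selection. This takes time $\sum_jO(k(j+7)n/2^j)=O(nk)$. Finding the values $r(x)$ by linear search takes time $\sum_jO((j+1)n/2^j)=O(n)$. There are $O(kL^3)$ possible cells, and we form them by bucketing.

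The function $D$ inherits~\eqref{eq:tri} from $d$. If $y,y'$ share a cell, then $d(y',y)\le2\rho\,r(y')$, and so
$$D(x,y)\le\rho D(x,y')+2\rho^2r(y')\le(\rho+2\rho^2/\gamma)\,D(x,y').$$
This gives~\eqref{eq:flat}.

It remains to make $\mathcal O$ clean. In each cell $Q$, choose $i$ with $|O_i\cap Q|\ge|Q|/k$, and move to cluster $i$ every set $O_{i'}\cap Q$ of size less than $\lambda|Q|$. At most $k^2\lambda|O_i\cap Q|$ points move. By~\eqref{eq:flat}, each moved point $y$ has $D(x,y)\le\Gamma D(x,O_i\cap Q)/|O_i\cap Q|$ for all $x$. So the moved points add at most $\eps D(x,O_i\cap Q)$ to $D(x,O_i)$. The resulting clustering $\cC$ is clean and has $C_i\preceq(1+\eps)O_i$ for all $i$. Now apply~\eqref{eq:mono} and Lemmas~\ref{lem:Lambda} and~\ref{lem:pad}.
\end{proof}

\subsection{Listing the Guides}\label{sec:guides}

\paragraph{The algorithm.}
Put
$$N_0=\left\lceil(\Gamma/(\eps\lambda))^2\ln(200nk|\cQ|)\right\rceil,\qquad s=\left\lceil8\kappa^2\eps^{-2}\ln(\kappa k)\right\rceil.$$
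From each cell $Q$ draw a multiset $P_Q$ of $N_0$ independent uniform points, and let $P$ be the set of all drawn points. List every guide in which each $\nu_i$ is a sum of at most $s+2$ point masses on $P$, with weights that are powers of $1+\eps$ in the interval $[1/(sN_0),3n]$.

For the analysis, fix a clean clustering $\cC$ and define
$$\mu_i=\sum_{Q\in\cQ}\frac{|Q|}{N_0}\sum_{y\in P_Q}\mathbf 1[y\in C_i]\,e_y.$$
The positive entries of $\mu_i$ are at least $1/N_0$, and $|\mu_i|\le n$.

\begin{lemma}\label{lem:pool}
With probability at least $0.99$, we have $(1-\eps)C_i\preceq\mu_i\preceq(1+\eps)C_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $x$, $i$, and a cell $Q$ that meets $C_i$. Let $m=\min_{y\in Q}D(x,y)$. If $m=0$, then by~\eqref{eq:flat} the cell contributes nothing to $D(x,\mu_i)$ or to $D(x,C_i)$. Otherwise, for a uniform $y\in Q$, the variable $\mathbf 1[y\in C_i]D(x,y)$ lies in $[0,\Gamma m]$ and has mean $D(x,C_i\cap Q)/|Q|\ge\lambda m$. So the contribution of $Q$ to $D(x,\mu_i)$ is within a factor $1\pm\eps$ of $D(x,C_i\cap Q)$, except with probability $2\exp(-2N_0\eps^2\lambda^2/\Gamma^2)$. Take a union bound over $x$, $i$, and $Q$.
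\end{proof}

\begin{lemma}\label{lem:good}
If the conclusion of Lemma~\ref{lem:pool} holds, then some listed guide is good for $\cC$.
\end{lemma}

\begin{proof}
We use the probabilistic method. Apply Lemma~\ref{lem:sketch} to $\mu_i$ to get $\omega_i$ and $\xi_i$. Let $\sigma_i$ be the average of $s$ independent copies of $\xi_i$, and put $\sigma_i'=\sigma_i+\eps\omega_i$. For a fixed measure $\phi$, the variable $D(\phi,\xi_i)$ lies in $[0,\kappa D(\phi,\mu_i)]$ and has mean $D(\phi,\mu_i)$. So for $h>0$, each of the two events $D(\phi,\sigma_i)<(1-h)D(\phi,\mu_i)$ and $D(\phi,\sigma_i)>(1+h)D(\phi,\mu_i)$ has probability at most
\begin{equation}\label{eq:tail}
\exp(-2sh^2/\kappa^2)\le(\kappa k)^{-16h^2/\eps^2}.
\end{equation}

Let $\theta(x)$ be the least number in $[1,\infty)$ such that
\begin{equation}\label{eq:theta}
\theta(x)\,D(x,\sigma_i')\ge(1-\eps)\,D(x,\mu_i)\qquad\text{for all }i.
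\end{equation}
The term $\eps\omega_i$ ensures that $\theta(x)\le\kappa/\eps$. Suppose that $\theta(x)>1+t$, where $t\in[0,1]$. Then some $i$ has $D(x,\sigma_i)<(1-h)D(x,\mu_i)$ with $h=\frac{t+\eps}{1+t}\ge\frac{t+\eps}2$. As $16h^2/\eps^2\ge4+8t/\eps$, the bound~\eqref{eq:tail} gives
$$\Pr[\theta(x)>1+t]\le k(\kappa k)^{-4}e^{-8t/\eps}.$$
Integrate over $t\in[0,1]$, and use the bound at $t=1$ for $t\in[1,\kappa/\eps]$. Since $e^{-8/\eps}\le\eps^2$, we obtain
$$\E[\theta(x)-1]\le k(\kappa k)^{-4}\left(\frac\eps8+\kappa\eps\right)\le\frac{\eps}{4k}.$$

For each nonempty $C_i$, let $\pi_i$ be the distribution of the location of the random point mass that Lemma~\ref{lem:sketch} provides for the measure $C_i$. With probability at least $3/4$, by Markov's inequality,
$$\sum_i\sum_{y\in C_i}\pi_i(y)(\theta(y)-1)\le\eps.$$
With probability at least $1-k(\kappa k)^{-16}$, by~\eqref{eq:tail}, we have $D(C_i,\sigma_i)\le(1+\eps)D(C_i,\mu_i)$ for all $i$. Fix an outcome in which both events occur. Lemma~\ref{lem:sketch} says that $e_y\preceq\kappa\,\pi_i(y)\,C_i$ for $y\in C_i$. Hence the measures of Definition~\ref{def:good} satisfy
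\begin{equation}\label{eq:z}
z_i=C_i+\sum_{y\in C_i}(\theta(y)-1)e_y\preceq(1+\kappa\eps)\,C_i.
\end{equation}

Form $\nu_i$ from $(1+\kappa\eps)^2\sigma_i'$ by rounding the weight of each of its at most $s+2$ point masses up to a power of $1+\eps$. By the weight bounds in Lemma~\ref{lem:sketch}, the guide $\nu$ is on the list. By~\eqref{eq:theta}, Lemma~\ref{lem:pool}, and~\eqref{eq:z},
$$\theta(x)D(x,\nu_i)\ge(1+\kappa\eps)^2(1-\eps)^2D(x,C_i)\ge(1+\kappa\eps)(1-\eps)^2D(x,z_i)\ge(1+2\eps)D(x,z_i),$$
which is~\eqref{eq:g1}. Moreover,
$$D(z_i,\nu_i)\le(1+\kappa\eps)^3(1+\eps)\,D(C_i,\sigma_i')\le(1+\kappa\eps)^3(1+\eps)^2(1+\eps+\kappa\eps)\,D(C_i,C_i).$$
The last coefficient is at most $(1+\kappa\eps)^5$, which gives~\eqref{eq:g2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guides}]
We have $|P|\le N_0|\cQ|=\Phi^{O(1)}$, and there are $\Phi^{O(1)}$ allowed weights. A guide is specified by at most $k(s+2)=O(K)$ point masses, so there are $\Phi^{O(K)}$ guides. Lemmas~\ref{lem:pool} and~\ref{lem:good} give the rest.
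\end{proof}

\subsection{Simulating the Greedy Procedure}\label{sec:greedy}

\paragraph{The algorithm.}
Let $G$ be the number of listed guides, and put
$$T=\left\lceil\frac{k\Gamma^2}{\eps}\right\rceil,\qquad\eta=\frac{\eps}{k\Gamma^4},\qquad N=\left\lceil\frac{\Gamma^2}{\eta^2}\ln\frac{nkT|\cQ|G}{\eps}\right\rceil.$$
Both $T$ and $N$ are $\Phi^{O(1)}$. Fix a point $q_Q$ in each cell $Q$. For each $t\le T$ and each $Q$, draw a multiset $S_{t,Q}$ of $N$ independent uniform points of $Q$. All guides share these samples. We run Algorithm~\ref{alg:greedy} for each guide.

\begin{algorithm}[ht]
\caption{Greedy simulation for a guide $\nu$}\label{alg:greedy}
\begin{algorithmic}[1]
\State $u_i\gets0$ for $i=1,\dots,k$
\For{$t=1,\dots,T$}
\For{each cell $Q$}\Comment{step $(t,Q)$}
\State $h_i\gets u_i+(T-t+1)\,\nu_i$ for all $i$
\State $I\gets\{i:D(q_Q,h_i)\le\Gamma^2\min_jD(q_Q,h_j)\}$
\State Construct the selector $f_{t,Q}$ for $(h_i)_{i\in I}$
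\State Apply $f_{t,Q}$ once, independently, to each element of $S_{t,Q}$
\State $v_i\gets\frac{|Q|}{N}\sum_{x\in S_{t,Q}}(\mathbf 1[f_{t,Q}(x)=i]+\eta)\,e_x$ for $i\in I$, and $v_i\gets0$ for $i\notin I$
\State $u_i\gets u_i+v_i$ for all $i$
\EndFor
\EndFor
\State $V(\nu)\gets T^{-2}\sum_iD(u_i,u_i)$
\end{algorithmic}
\end{algorithm}

Given a point $x$ in a cell $Q$, the rule $f_\nu$ picks $t\in\{1,\dots,T\}$ uniformly and returns $f_{t,Q}(x)$, computed with fresh randomness.

Let $u_i^{t,Q}$ be the value of $u_i$ just before step $(t,Q)$, let $v_i^{t,Q}$ be the increment in that step, and let $u_i^t$ be the value of $u_i$ after pass $t$. Let $y_i^{t,Q}$ be the measure on $Q$ whose entry at $x$ is the probability that $f_{t,Q}$ maps $x$ to $i$. We omit superscripts when the step is fixed. The first lemma shows that the simulation overestimates, whatever the guide.

\begin{lemma}\label{lem:dom}
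With probability at least $1-\eps$, we have $y_i^{t,Q}\preceq v_i^{t,Q}$ for every guide, every step, and every $i$.
\end{lemma}

\begin{proof}
Fix a guide and a step, and condition on the earlier steps for this guide. If $i\notin I$, then $y_i=0$. Let $i\in I$ and $p\in A$, and put $m=\min_{x\in Q}D(p,x)$. If $m=0$, then $D(p,y_i)=0$ by~\eqref{eq:flat}. Otherwise, the $N$ variables $\mathbf 1[f_{t,Q}(x)=i]D(p,x)$, for $x\in S_{t,Q}$, are independent, lie in $[0,\Gamma m]$, and have mean $D(p,y_i)/|Q|$. The quantity $D(p,v_i)/|Q|$ exceeds their average by at least $\eta m$. Hence
$$\Pr[D(p,v_i)<D(p,y_i)]\le\exp(-2N\eta^2/\Gamma^2).$$
A union bound over the at most $nkT|\cQ|G$ choices proves the lemma.
\end{proof}

The second lemma shows that the extra weight $\eta$ is cheap.

\begin{lemma}\label{lem:step}
Fix a step $(t,Q)$ and condition on the earlier steps. For every $x\in Q$,
$$\E\sum_{i=1}^kv_i(x)\,D(x,h_i)\le(1+2\eps)\min_{1\le j\le k}D(x,h_j).$$
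\end{lemma}

\begin{proof}
By~\eqref{eq:flat}, for each $i$ the values $D(x,h_i)$ and $D(q_Q,h_i)$ are within a factor $\Gamma$ of each other. So $I$ contains every minimizer of $D(x,h_j)$, and every $i\in I$ has $D(x,h_i)\le\Gamma^4\min_jD(x,h_j)$. For $i\in I$ we have $\E v_i(x)=y_i(x)+\eta$. By Theorem~\ref{thm:select}, the expectation in the lemma is at most $(1+\eps+k\eta\Gamma^4)\min_jD(x,h_j)$.
\end{proof}

The third lemma is the cancellation described in the introduction.

\begin{lemma}\label{lem:cancel}
Let $X=\sum_{t,Q,i}D(v_i^{t,Q},u_i^{t,Q})$. If $\nu$ is good for $\cC$, with $z_1,\dots,z_k$ as in Definition~\ref{def:good}, then
$$2\E X\le(1+2\eps)\,T(T+1)\sum_iD(z_i,\nu_i).$$
\end{lemma}

\begin{proof}
An increment made in pass $t$ is part of exactly $T-t+1$ of the measures $u_i^1,\dots,u_i^T$. So we may define
$$Y=\sum_{t,Q,i}(T-t+1)\,D(v_i^{t,Q},z_i)=\sum_{t,i}D(u_i^t,z_i).$$
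Multiply the inequality of Lemma~\ref{lem:step} by $\theta(x)$, sum over all steps $(t,Q)$ and all $x\in Q$, and take expectations.

On the left, $\theta(x)\ge1$ and~\eqref{eq:g1} give
$$\theta(x)D(x,h_i)\ge D(x,u_i^{t,Q})+(1+2\eps)(T-t+1)\,D(x,z_i).$$
By the first expression for $Y$, the left side is at least $\E X+(1+2\eps)\E Y$.

On the right, let $j$ be the index with $x\in C_j$, so that $\theta(x)=z_j(x)$. As $u_j$ only grows,
$$\theta(x)\min_iD(x,h_i)\le z_j(x)\left(D(x,u_j^t)+(T-t+1)\,D(x,\nu_j)\right).$$
By the second expression for $Y$, the right side is at most
$$(1+2\eps)\left(\E Y+\frac{T(T+1)}2\sum_jD(z_j,\nu_j)\right).$$
The variable $Y$ is bounded, so we may cancel $(1+2\eps)\E Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
The simulations use only distances among the $\Phi^{O(1)}$ points that lie in $P$, lie in some $S_{t,Q}$, or equal some $q_Q$. We query these distances once. Each simulation then takes time $\Phi^{O(1)}$.

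For the first assertion, put $\bar y_i=T^{-1}\sum_{t,Q}y_i^{t,Q}$. The rule $f_\nu$ maps $x$ to $i$ with probability $\bar y_i(x)$. Distinct points are labeled independently and $d(x,x)=0$, so the cost of the rule is
$$\sum_i\sum_{x,x'\in A}\bar y_i(x)\bar y_i(x')\,d(x,x')\le\sum_iD(\bar y_i,\bar y_i).$$
On the event of Lemma~\ref{lem:dom} we have $\bar y_i\preceq u_i^T/T$. By~\eqref{eq:mono}, the cost is then at most $V(\nu)$.

For the second assertion, expand $D(u_i^T,u_i^T)$ in the increments:
$$T^2\,V(\nu)=2X+\sum_{t,Q,i}D(v_i^{t,Q},v_i^{t,Q}).$$
Fix a step, and let $m$ be the minimum of $D$ on $Q\times Q$. By~\eqref{eq:flat}, the maximum is at most $\Gamma^2m$. We also have $\sum_i|v_i|\le2|Q|$ and $\sum_i|C_i\cap Q|^2\ge|Q|^2/k$. Therefore
$$\sum_iD(v_i,v_i)\le4|Q|^2\Gamma^2m\le4k\Gamma^2\sum_iD(C_i\cap Q,C_i\cap Q).$$
Over all steps, these terms add up to at most $4k\Gamma^2T\cost_D(\cC)\le4\eps T^2\cost_D(\cC)$. Lemma~\ref{lem:cancel} and~\eqref{eq:g2} now give
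\[\E V(\nu)\le\left((1+2\eps)(1+1/T)(1+\kappa\eps)^5+4\eps\right)\cost_D(\cC).\qedhere\]
\end{proof}

\subsection{Selecting a Cluster for a Point}\label{sec:select}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Apply Lemma~\ref{lem:sketch} to each $h_i$ to get $\omega_i$ and $\xi_i$. Given $x$, write $H_i=D(x,h_i)$ and $H^*=\min_{i\in I}H_i$.

The rule first discards every $i$ with $D(x,\omega_i)>\kappa^2\min_{j\in I}D(x,\omega_j)$. As $D(x,\omega_i)$ is within a factor $\kappa$ of $H_i$, every minimizer of $H_i$ survives, and every survivor has $H_i\le\kappa^4H^*$. For a survivor $i$, the variable $D(x,\xi_i)$ thus has mean $H_i$ and lies in $[0,\kappa^5H^*]$.

The rule then runs rounds $\ell=0,1,\dots$ until one index is left, and returns that index. In round $\ell$ it estimates $H_i$, for each survivor $i$, by the average of
$$s_\ell=\left\lceil(17\kappa^5/\eps)^2(3/2)^\ell\right\rceil$$
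fresh copies of $D(x,\xi_i)$. Using linear time selection, it keeps the half of the survivors, rounded up, with the smallest estimates. At most $2k/2^\ell$ indices take part in round $\ell$, so the total time is $\sum_\ell O(k\eps^{-2}(3/4)^\ell)=O(k/\eps^2)$.

Consider round $\ell$, and condition on its set $J$ of participants. Let $j$ minimize $H_j$ over $J$, and let $\delta_i$ be the absolute error in the estimate of $H_i$. Bounding the variance gives $\E\delta_i\le\kappa^5H^*/\sqrt{s_\ell}$. If $j$ is dropped, then every kept index $i$ has $H_i-H_j\le\delta_i+\delta_j$. Averaging over the kept indices shows that, in all cases, the round increases the least surviving value by at most $\delta_j+\frac2{|J|}\sum_{i\in J}\delta_i$. The expected increase over all rounds is therefore at most
\[\sum_{\ell\ge0}\frac{3\kappa^5H^*}{\sqrt{s_\ell}}\le\frac{3\eps H^*}{17\,(1-\sqrt{2/3})}\le\eps H^*.\qedhere\]
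\end{proof}

\section{Lower Bounds}

We prove Theorem~\ref{thm:query} in Section~\ref{sec:query} and Theorem~\ref{thm:eth} in Section~\ref{sec:eth}.

\subsection{Preliminaries}

In both constructions, all distances between distinct points lie in $[1,2]$, so the triangle inequality holds. Theorem~\ref{thm:query} is unconditional. Theorem~\ref{thm:eth} uses the standard bounded-occurrence form of Gap-ETH, stated here for randomized algorithms. Our reduction is deterministic, so the deterministic hypothesis suffices against deterministic algorithms.

\begin{hypothesis}[Gap-ETH~\cite{Din16,MR17}]\label{hyp:eth}
There are constants $\zeta,\delta\in(0,1)$ and an integer $B$ for which the following task has no bounded-error algorithm of running time $O(2^{\zeta N})$. The input is a 3-CNF formula on $N$ variables, each occurring in at least one and at most $B$ clauses. The task is to accept if the formula is satisfiable, and to reject if every assignment violates at least a $\delta$ fraction of the clauses.
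\end{hypothesis}

\subsection{Query Lower Bound}\label{sec:query}

\paragraph{Construction of the Point-set.}
Put $w=n/(2k)$ and $\beta=1000\eps$. We take $C$ large enough that $\beta\le1/4$. There are $k$ groups $G_1,\dots,G_k$ of $w$ {\em anchors} each, and a set $H$ of $kw$ {\em hidden} points. Each $x\in H$ has an independent uniform label $\sigma(x)\in\{1,\dots,k\}$.

Distinct anchors are at distance $1$ if they share a group, and at distance $2$ otherwise. Distinct hidden points are at distance $3/2$. The distance from a hidden point $x$ to an anchor $y$ is $1$ or $2$, chosen independently given the labels. It is $1$ with probability $1/2+\beta$ if $y\in G_{\sigma(x)}$, and with probability $1/2$ otherwise.

\paragraph{Decoding a Clustering.}
For a fixed clustering $\cC$, put
$$z_{ia}=\frac{|C_i\cap G_a|}w,\quad p_i=\sum_az_{ia},\quad c_i=\frac{|C_i\cap H|}w,\quad m_i=p_i+c_i,\quad M_i=\frac1w\sum_{x\in C_i\cap H}z_{i,\sigma(x)}.$$
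Summing the expected distances gives $\E[\cost(\cC)\mid\sigma]=w^2F(\cC)-\frac52kw$, where
$$F(\cC)=\sum_i\Big(\tfrac32m_i^2+\tfrac12p_i^2-\sum_az_{ia}^2-2\beta M_i\Big).$$
From $\cC$ we guess labels as follows. For $x\in C_i\cap H$, guess $a$ with probability $z_{ia}/\max\{1,p_i\}$, and make no guess with the remaining probability. The expected fraction of hidden points whose label is guessed correctly is
$$\alpha(\cC)=\frac1k\sum_i\frac{M_i}{\max\{1,p_i\}}.$$

\begin{claim}\label{cl:decode}
Every clustering satisfies $F(\cC)\ge\frac{11}2k-2\beta k\,\alpha(\cC)$.
\end{claim}

\begin{proof}
Since $\sum_im_i=2k$ and $\sum_ip_i=k$, the left side minus the right side is the sum over $i$ of
$$\tfrac32(m_i-2)^2+\Big(\tfrac12p_i^2+\tfrac12p_i-\sum_az_{ia}^2\Big)-2\beta M_i\Big(1-\frac1{\max\{1,p_i\}}\Big).$$
If $p_i\le1$, the last term vanishes, and the middle term is nonnegative because $\sum_az_{ia}^2\le p_i^2\le p_i$. Now let $p_i=1+t$ with $t>0$. Then $\sum_az_{ia}^2\le p_i$, so the middle term is at least $(t+t^2)/2$. Also $M_i\le c_i\le1+(m_i-2)$ and $2\beta\le1/2$. So the subtracted term is at most $t/2+t(m_i-2)/2\le t/2+t^2/4+(m_i-2)^2/4$. In both cases the summand is nonnegative.
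\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Let $\cC^*$ be the clustering with clusters $G_i\cup\sigma^{-1}(i)$. It has
$$F(\cC^*)=\tfrac{11}2k-2\beta k+\tfrac32\sum_i(c_i-1)^2,\qquad\E\sum_i(c_i-1)^2\le k/w.$$
Given $\sigma$, the cost of a fixed clustering is a constant plus a sum of at most $k^2w^2$ independent variables, each with range $2$. By Hoeffding's inequality, it deviates from its conditional mean by more than $\eps kw^2$ with probability at most $2\exp(-\eps^2w^2/2)$. There are at most $k^{2kw}$ clusterings, and $w\ge Ck^2/(2\eps^2)$. So for large $C$, with probability at least $0.99$, no clustering deviates by this much and $F(\cC^*)\le\frac{11}2k-2\beta k+\eps k$.

Suppose that this event holds and that the output $\cC$ is $(1+\eps)$-approximate. A partition into equal parts shows that $\OPT\le8kw^2$. So $\cost(\cC)\le\cost(\cC^*)+8\eps kw^2$, and hence $F(\cC)\le\frac{11}2k-2\beta k+11\eps k$. Claim~\ref{cl:decode} gives $\alpha(\cC)\ge1-11\eps/(2\beta)\ge0.99$. Overall, the expected fraction of correct guesses is at least $0.99\cdot(2/3-0.01)\ge0.65$.

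Suppose now that the algorithm makes at most $qkw$ queries, none of them repeated. Let $N_x$ be the number of queries between the hidden point $x$ and the anchors. At most one percent of the hidden points have $N_x>100q$. So there is a fixed $x\in H$ such that, with probability at least $0.64$, the label of $x$ is guessed correctly and $N_x\le100q$. Modify the algorithm to stop without a guess when $N_x$ is about to exceed $100q$.

Let $P_a$ be the distribution of the transcript of the modified algorithm, including its random choices and its guess for $x$, conditioned on $\sigma(x)=a$. Let $P_0$ be this distribution when all the distances from $x$ to the anchors are unbiased. Let $n_a$ be the expected number of queries between $x$ and $G_a$ under $P_0$, so that $\sum_an_a\le100q$. The chain rule for relative entropy gives
$$\KL(P_0\,\|\,P_a)=-\tfrac12\ln(1-4\beta^2)\cdot n_a\le4\beta^2n_a.$$
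By Pinsker's inequality and the concavity of the square root,
$$0.64\le\frac1k\sum_aP_a[\text{guess}=a]\le\frac1k\sum_a\left(P_0[\text{guess}=a]+\sqrt{2\beta^2n_a}\right)\le\frac12+\sqrt{\frac{200\beta^2q}{k}}.$$
Thus $q=\Omega(k/\eps^2)$, and $qkw=\Omega(nk/\eps^2)$.
\end{proof}

\subsection{Parameterized Lower Bound from Gap-ETH}\label{sec:eth}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Consider a formula as in Hypothesis~\ref{hyp:eth}, with $N$ large. Its number of clauses $M$ satisfies $N/3\le M\le BN$. We construct $2^{o(N)}$ clustering instances, each with $n=O(N)$ and $k\log k=O(N)$.

\paragraph{Construction of the Point-sets.}
Put
$$\ell=\left\lfloor\tfrac12\log_2N\right\rfloor,\quad k=\lceil N/\ell\rceil,\quad W=\lceil15000B^2/\delta\rceil,\quad w=W\ell,\quad\eps_0=\frac{B^2}{10W^2}.$$
Split the variables into $k$ blocks of size $\ell$, padding the last block with unused variables. A block meets at most $B\ell$ clauses. So we can greedily color the blocks with $2B\ell+1$ colors in such a way that distinct blocks meeting a common clause get different colors. Let $\chi(b)$ be the color of block $b$.

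A {\em type} is a pair consisting of a color and a string in $\{0,1\}^\ell$. A {\em profile} is a multiset of $k$ types. There are at most $(k+1)^{(2B\ell+1)\sqrt N}=2^{o(N)}$ profiles.

For each profile we build a graph. It has a {\em block group} of $w$ vertices for each block, a {\em type group} of $w$ vertices for each of the $k$ members of the profile, and one vertex for each clause. Its edges are exactly the following.
\begin{itemize}
\item Each group is a clique.
\item The group of block $b$ is completely joined to each type group of color $\chi(b)$.
\item For each clause and each block $b$ that meets it, the clause vertex is completely joined to the group of $b$. It is also completely joined to each group of type $(\chi(b),\alpha)$ such that assigning $\alpha$ to $b$ makes a literal of the clause true.
\end{itemize}
Distinct vertices are at distance $1$ if they are adjacent, and at distance $2$ otherwise. There are $n=2kw+M$ points.

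Suppose that cluster $i$ has $n_i$ points, and has $e_i$ ordered pairs of distinct nonadjacent points. Put $X_i=(n_i-2w)^2+e_i$. The cost of the clustering is
$$\sum_i(n_i^2-n_i+e_i)=Z+\sum_iX_i,\qquad\text{where }Z=4kw^2+4wM-n.$$
Since $M\le Bk\ell\le kw$, we have $Z\le8kw^2$.

\paragraph{Completeness Analysis.}
Suppose that a satisfying assignment gives block $b$ the string $\alpha_b$. Consider the profile made of the types $(\chi(b),\alpha_b)$. For each $b$, form a cluster from the group of $b$ and its own group of type $(\chi(b),\alpha_b)$. Put each clause vertex in the cluster of a block that satisfies the clause.

Each cluster receives at most $B\ell$ clause vertices, and its only nonadjacent pairs are pairs of clause vertices. Hence $X_i\le2B^2\ell^2$ for all $i$, and $\OPT\le Z+2B^2k\ell^2\le10kw^2$. For this profile, every $(1+\eps_0)$-approximate clustering has cost at most $Z+3B^2k\ell^2$.

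\paragraph{Soundness Analysis.}
Suppose that, for some profile, a clustering has $\sum_iX_i\le3B^2k\ell^2$. Call cluster $i$ {\em regular} if $X_i\le w^2/400$. An irregular cluster has size
$$n_i\le2w+\sqrt{X_i}\le41\sqrt{X_i}\le820X_i/w.$$

Consider a regular cluster $i$. Let $p$ be its number of points from block groups, and let $p^*$ be the largest number from a single block group. Define $q$ and $q^*$ in the same way for type groups. Distinct block groups are nonadjacent, so $(p-p^*)^2\le p(p-p^*)\le e_i$, which gives $p\le p^*+w/20$. Likewise $q\le q^*+w/20$. Clause vertices are pairwise nonadjacent, so the cluster has at most $1+w/20\le w/10$ of them. As $n_i\ge2w-w/20$, we get $p^*+q^*\ge7w/4$, and therefore $p^*,q^*\ge3w/4$.

Thus the cluster contains at least three quarters of the group of some block $b$, and at least three quarters of some type group. These two groups are joined, because $p^*q^*>e_i$. So the type has the form $(\chi(b),\alpha)$, and we assign $\alpha$ to $b$. No block receives two strings in this way. Assign arbitrary strings to the remaining blocks.

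Suppose that a clause vertex in this regular cluster is joined to both of the two groups. Then $b$ meets the clause, and it is the only block of color $\chi(b)$ that does. So assigning $\alpha$ to $b$ satisfies the clause. It follows that each violated clause in the cluster contributes at least $3w/4$ to $e_i$.

Every cluster, regular or not, therefore contains at most $820X_i/w$ violated clauses. Since $k\ell\le2N\le6M$, the total number of violated clauses is at most
$$\frac{820\cdot3B^2k\ell^2}{W\ell}\le\frac{14760B^2M}{W}<\delta M.$$

\paragraph{Running Time.}
Run the supposed algorithm on the instance of each profile, compute the cost of each output, and accept if some cost is at most $Z+3B^2k\ell^2$. A satisfiable formula is accepted with probability at least $2/3$. A formula that must be rejected is never accepted. For large $N$ we have $k\log_2k\le3N$ and $n\le(4W+B)N$, so the total time is $2^{c(3+4W+B)N+o(N)}$. For $c<\zeta/(3+4W+B)$, this contradicts Hypothesis~\ref{hyp:eth}.
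\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKK99} S.~Arora, D.~Karger, and M.~Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. {\em J. Comput. Syst. Sci.}, 58(1), 1999.

\bibitem{ACFS02} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. {\em SIAM J. Comput.}, 32(1), 2002.

\bibitem{BFSS19} B.~Behsaz, Z.~Friggstad, M.~R. Salavatipour, and R.~Sivakumar. Approximation algorithms for min-sum $k$-clustering and balanced $k$-median. {\em Algorithmica}, 81(3), 2019.

\bibitem{Che09} K.~Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. {\em SIAM J. Comput.}, 39(3), 2009.

\bibitem{CFG17} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a. Tight lower bounds on graph embedding problems. {\em J. ACM}, 64(3), 2017.

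\bibitem{CS07} A.~Czumaj and C.~Sohler. Small space representations for metric min-sum $k$-clustering and their applications. In {\em STACS}, 2007.

\bibitem{DK26} A.~Dallal and R.~Krauthgamer. Dimension reduction and coresets for min-sum $k$-clustering. arXiv:2610.38920, 2026.

\bibitem{Din16} I.~Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

\bibitem{EMM06} E.~Even-Dar, S.~Mannor, and Y.~Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. {\em J. Mach. Learn. Res.}, 7, 2006.

\bibitem{FKKR03} W.~Fernandez de la Vega, M.~Karpinski, C.~Kenyon, and Y.~Rabani. Approximation schemes for clustering problems. In {\em STOC}, 2003.

\bibitem{GHP26} S.~Garg, S.~He, and P.~A. Papakonstantinou. Query lower bounds for correlation clustering under memory constraints. arXiv:2605.23104, 2026.

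\bibitem{GGR98} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. {\em J. ACM}, 45(4), 1998.

\bibitem{GI03} V.~Guruswami and P.~Indyk. Embeddings and non-approximability of geometric problems. In {\em SODA}, 2003.

\bibitem{GH98} N.~Guttmann-Beck and R.~Hassin. Approximation algorithms for min-sum $p$-clustering. {\em Discrete Appl. Math.}, 89, 1998.

\bibitem{Ind99} P.~Indyk. A sublinear time approximation scheme for clustering in metric spaces. In {\em FOCS}, 1999.

\bibitem{KLRSZ25} Karthik C.~S., E.~Lee, Y.~Rabani, C.~Schwiegelshohn, and S.~Zhou. On approximability of $\ell_2^2$ min-sum clustering. In {\em SoCG}, 2025. arXiv:2412.03332.

\bibitem{KLRSZ26} Karthik C.~S., E.~Lee, Y.~Rabani, C.~Schwiegelshohn, and S.~Zhou. A fixed parameter sublinear time approximation scheme for metric min-sum clustering. arXiv:2610.15148, 2026.

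\bibitem{LS10} M.~Langberg and L.~J. Schulman. Universal $\eps$-approximators for integrals. In {\em SODA}, 2010.

\bibitem{MR17} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In {\em ICALP}, 2017.

\bibitem{MS08} C.~Mathieu and W.~Schudy. Yet another algorithm for dense max cut: go greedy. In {\em SODA}, 2008.

\bibitem{MS17} A.~Mazumdar and B.~Saha. Clustering with noisy queries. In {\em NIPS}, 2017. arXiv:1706.07510.

\bibitem{MP04} R.~R. Mettu and C.~G. Plaxton. Optimal time bounds for approximate clustering. {\em Machine Learning}, 56, 2004.

\bibitem{Wal77} A.~J. Walker. An efficient method for generating discrete random variables with general distributions. {\em ACM Trans. Math. Softw.}, 3(3), 1977.

\bibitem{XH22} J.~Xia and Z.~Huang. Optimal clustering with noisy queries via multi-armed bandit. In {\em ICML}, 2022. arXiv:2207.05376.

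\end{thebibliography}

\end{document}
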